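\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Limits of transport in quenched disorder: saturation and divergence of light diffusivity in holey turbid media}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We present a rigorous theory of light diffusion in turbid media containing any statistically homogeneous packing of equal non-scattering spheres, whose refractive index may be lower than that of the host. The diffusivity enhancement grows monotonically with the ratio of hole radius to mean free path, up to a limit fixed by the conductivity of perfectly conducting spheres. For separated holes this limit is finite, is approached at first order in the mean free path, and accounts for the plateau seen in simulations without adjustable parameters. For conducting networks of touching holes, step correlations fail to produce a plateau. The enhancement then diverges logarithmically, with a prefactor that we determine exactly and that is largest for close packing.
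\end{abstract}

\maketitle

A random walker in a frozen landscape meets the same structures again and again. This is so for molecules in porous solids, for neutrons in moderators with cavities~\cite{Behrens}, and for photons in clouds, tissue and ceramics~\cite{Review}. On large scales the motion usually turns into diffusion, but the diffusion constant can no longer be read from the distribution of single steps. In optics the question is a practical one, since diffusivity is what a time-resolved measurement returns. It also underlies the debate on anomalous transport in L\'evy glasses~\cite{Barthelemy,Groth}.

A uniform medium with mean free path $\ell$ and light velocity $v$ has diffusivity $D_0=v\ell/3$. If index-matched holes of radius $r$ fill a fraction $\phi$ of it, annealed models, which treat steps as independent, give $D=D_h+\phi vr/4$, where $D_h=D_0/(1-\phi)$ is the homogenized value~\cite{Holey}. Svensson \emph{et al.}~\cite{Svensson} found that quenched systems behave very differently. In their simulations at $\phi=0.3$, $D/D_h$ levels off at 1.6--1.7, and they concluded that step correlations keep the diffusivity finite as the holes grow. Their lattice model reproduces the plateau once a shell thickness is adjusted. The closest rigorous work is that of Bardos \emph{et al.}~\cite{Bardos}, following Bal~\cite{Bal}. They proved that finitely many disjoint, index-matched voids in a bounded domain act as perfect conductors when $\ell\to0$. The analogy with conduction is therefore known. That limit theorem, however, does not control the long-time diffusivity of an infinite medium at finite $r/\ell$, and it covers neither contacts nor index mismatch. To our knowledge, it has remained open which arrangements of holes have a plateau and what happens in the others.

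In this Letter, we answer both questions for all packings of equal spheres. We prove that the enhancement is monotonic in $r/\ell$, identify its limit, and find the exact order of the correction for separated holes. The conclusion of Ref.~\cite{Svensson} is thereby established for the usual periodic and random dispersions, but it turns out to be false in general. Touching holes can make $D$ diverge as $\ln(r/\ell)$, even at $\phi=0.34$. Complete proofs are given in the Supplemental Material.

The holes are non-overlapping balls $B_i$ whose centers $x_i$ form a stationary ergodic point process in three dimensions. Periodic arrays are included, and the gaps $h_{ij}=|x_i-x_j|-2r$ may vanish. In the turbid matrix $M$, light travels at velocity $v$ and is scattered isotropically at rate $v/\ell$. The holes have relative index $m\in(0,1]$, and rays are refracted or reflected at their walls with the unpolarized Fresnel probabilities. We fix a unit vector $e$ and let $D$ be the diffusion constant along $e$, defined by the limiting Gaussian law of $e\cdot X(t)/\sqrt t$, whose variance is $2D$.

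The scattering points form a reversible Markov chain, so $D$ obeys a minimum principle~\cite{KV,DFGW}:
\begin{equation}\label{eq:var}
D=\frac{D_0}{\alpha}\,G,\qquad G=\inf_u Q(u),
\end{equation}
with
\begin{equation}\label{eq:Q}
\alpha=1-\phi+\phi m^3,\qquad Q(u)=\frac{3(1-\phi)}{2\ell^2}E[(\Delta u)^2].
\end{equation}
Here $u(x)=e\cdot x+f(x)$, $f$ is any bounded stationary field, and $\Delta u$ is the change of $u$ over one step. The choice $f=0$ gives the annealed value for the true step distribution. All step correlations are contained in the optimal $f$.

Two geometric quantities govern $G$. The first is the effective conductivity of a unit conductor with perfectly conducting holes,
\begin{equation}\label{eq:sigma}
\sigma=\inf\big\{\langle|\nabla u|^2\rangle:\ \langle\nabla u\rangle=e,\ \nabla u=0\text{ in holes}\big\},
\end{equation}
where $\nabla u$ is stationary and $\sigma=\infty$ is allowed. The second is the conductivity of the network that has a resistor of conductance $\pi r$ at each contact,
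\begin{equation}\label{eq:kappa}
\kappa=\pi r\inf\Big\langle\sum_{h_{ij}=0}(U_i-U_j)^2\Big\rangle,
\end{equation}
where $U_i=e\cdot x_i+f_i$ with $f_i$ bounded and stationary. Brackets denote volume averages, or sums per unit volume. Our results are as follows.

(i) There is a finite positive measure $\mu$, independent of $\ell$, such that
\begin{equation}\label{eq:stieltjes}
G=\int_{[0,1]}\frac{d\mu(\zeta)}{1-\zeta+\zeta\,\ell^2/r^2}.
\end{equation}
In particular, $G$ never decreases with $r/\ell$. For $m=1$ we also have $D\ge D_h$.

(ii) Whether $\sigma$ is finite or not,
\begin{equation}\label{eq:limit}
G\le\sigma\ \text{ for all }\ell,\qquad \lim_{r/\ell\to\infty}G=\sigma .
\end{equation}
A plateau thus exists if and only if $\sigma<\infty$.

(iii) If the gaps are bounded away from zero, there are constants $c,C>0$, depending on the arrangement and on $m$, such that for large $r/\ell$
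\begin{equation}\label{eq:rate}
c\,\ell/r\le\sigma-G\le C\,\ell/r .
\end{equation}

(iv) For every arrangement,
\begin{equation}\label{eq:log}
\lim_{r/\ell\to\infty}\frac{G}{\ln(r/\ell)}=\kappa .
\end{equation}
For periodic arrangements, $G=\kappa\ln(r/\ell)+O(1)$.

The mechanism is simple to describe. A trial function that is constant on each hole gains nothing from a flight across it. Long steps then drop out of Eq.~\ref{eq:Q}, which gives $G\le\sigma$. The converse is the harder part. We show that, up to a factor exponentially close to one, $G$ is at least the conductivity of an ordinary medium in which each wall carries an extra resistance, equal to that of a turbid layer of thickness $C\ell$. This costs $O(\ell/r)$ for separated holes. Near a contact, however, the gap at distance $\rho$ from the axis is only $\rho^2/r$, and the conductance is
\begin{equation}
\int_0^{\sim r}\frac{2\pi\rho\,d\rho}{\rho^2/r+C\ell}=\pi r\ln\frac r\ell+O(r).
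\end{equation}
This is the logarithm of Keller~\cite{Keller} and of Batchelor and O'Brien~\cite{Batchelor}, cut off here by the mean free path.

Let us compare with the published data. For index-matched holes with isotropic or cubic symmetry, Eq.~\ref{eq:limit} and the Hashin--Shtrikman bound $\sigma\ge(1+2\phi)/(1-\phi)$~\cite{HS} give
\begin{equation}\label{eq:plateau}
\lim_{r/\ell\to\infty}D/D_h=(1-\phi)\sigma\ge1+2\phi .
\end{equation}
At $\phi=0.3$, the known conductivity of a face-centered cubic array~\cite{McKenzie} puts the plateau at $1.60$. For a well-mixed random dispersion, Jeffrey's expansion~\cite{Jeffrey} gives $(1-\phi)\sigma\approx1+2\phi+1.51\phi^2\approx1.7$. These values span the range simulated in Ref.~\cite{Svensson}, and nothing has been fitted. For the ceramic studied there, we assume an index of 2.15 for zirconia and average the permittivity at 46\% nanoporosity, so that $m\approx0.58$ and $\alpha\approx0.76$. With the index-corrected $D_h$ of that work, the ceiling on $D/D_h$ is about 1.9 for the Hashin--Shtrikman value of $\sigma$, and somewhat higher for a random packing. The measured values, 1.5--1.8, lie below it, as Eq.~\ref{eq:limit} requires.

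Which arrangements saturate? A sufficient condition for $\sigma<\infty$, known in conduction theory~\cite{JKO,GV} and recovered below, is that the sum of $\ln(r/h_{ij})$ over close pairs has a finite density. It holds whenever the pair correlation function is bounded, as for equilibrium hard spheres or for random sequential addition stopped before saturation. A periodic arrangement saturates if and only if $\kappa=0$. If each hole has on average $z$ contacts, the average of $\kappa$ over directions obeys
\begin{equation}\label{eq:max}
\bar\kappa\le\phi z/2\le\sqrt2\,\pi .
\end{equation}
The first inequality is an equality when the contact vectors of every hole sum to zero. The second uses $\phi\le\pi/\sqrt{18}$~\cite{Hales} and $z\le12$~\cite{Kissing}. Table~\ref{tab} lists examples. The diamond arrangement is hardly denser than the systems of Ref.~\cite{Svensson}, yet for $m=1$ it has $D/D_h\simeq0.45\ln(r/\ell)$.

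\begin{table}[h]
\caption{Exact prefactor in $D=(D_0/\alpha)[\kappa\ln(r/\ell)+O(1)]$ for touching holes. No packing of equal spheres has a larger direction-averaged prefactor than the last one.}\label{tab}
\begin{tabular}{lccc}
\hline
Arrangement & $\phi$ & $z$ & $\kappa$\\
\hline
Diamond & 0.340 & 4 & $\sqrt3\pi/8$\\
Simple cubic & 0.524 & 6 & $\pi/2$\\
Body-centered cubic & 0.680 & 8 & $\sqrt3\pi/2$\\
Face-centered cubic & 0.740 & 12 & $\sqrt2\pi$\\
\hline
\end{tabular}
\end{table}

Equation~\ref{eq:stieltjes} also constrains spectra. At fixed refractive indices it implies
\begin{equation}\label{eq:slope}
\frac{2G}{\sigma}-1\le\frac{d\ln D}{d\ln\ell}\le1 .
\end{equation}
Holes can therefore lower the scattering exponent inferred from a diffusivity spectrum, but never raise it. The drop from 2.7 to 2.1 reported in Ref.~\cite{Svensson} has the only possible sign. The bias must disappear as the plateau is reached.

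To conclude, step correlations always reduce the linear growth of the annealed diffusivity to at most a logarithm. They remove it altogether exactly when the corresponding perfect-conductor problem has a finite conductivity. The plateau and the prefactor of the logarithm are both fixed by geometry, apart from the factor $1/\alpha$. We have not obtained the crossover at $r\sim\ell$ in closed form, nor shown that $\kappa>0$ in random jammed packings. Anisotropic scattering, broad size distributions and wave effects in narrow gaps remain to be treated.

\onecolumngrid

\section{SUPPLEMENTAL MATERIAL}

\section{I. The diffusion constant}

Here we derive Eq.~\ref{eq:var} and result (i). Throughout, $c$ and $C$ are positive constants that depend only on $m$ unless stated otherwise, and $d_i(x)=|x-x_i|-r$.

\subsection{Geometry}

We use three elementary facts.

(a) No point is within $3r/20$ of three holes, because a ball containing three centers has radius at least $2r/\sqrt3$.

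(b) Around a pair with gap $h$, the volume element in bipolar coordinates is
\begin{equation}\label{eq:dV}
dV=\frac{2\pi(r+d_i)(r+d_j)}{2r+h}\,dd_i\,dd_j,\qquad d_i+d_j\ge h .
\end{equation}

(c) For $t\le r$, the set $A_i(t)$ of points of $\partial B_i$ within $t$ of another hole consists of at most $C$ caps of angular radius at most $C\sqrt{t/r}$. This follows from the law of cosines.

Note also that $1-\phi>1/4$, and that $M$ is connected, since a path can go around any hole while avoiding its finitely many contact points.

\subsection{Free flights}

Let $Y_s$ be an unscattered ray with direction $\omega_s$, parametrized by the length $s$ traveled in $M$. We call \emph{passage} the whole sequence of entering a hole, crossing one or more chords, and leaving. The Fresnel transmittance $T(\theta)$ is the same in both directions, and is continuous and positive for $\sin\theta<m$. The refraction angle obeys $\sin\theta'=\sin\theta/m$. A ray hitting a hole makes a passage of $\nu$ chords with probability $T^2(1-T)^{\nu-1}$.

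Reflections and passages conserve the impact parameter and the uniform flux of rays, and they are symmetric under reversal. A flight started at a uniform point of $M$ in a uniform direction is therefore stationary in $s$. Its law does not involve $\ell$. One step of the walk is the flight from $s=0$ to an independent exponential length $s=\xi$, with $E[\xi]=\ell$ and $E[\xi^2]=2\ell^2$.

Walls are hit at rate $3\phi/[4r(1-\phi)]$ per unit $s$, with incidence density $2\sin\theta\cos\theta$. Since $\sum_\nu\nu T^2(1-T)^{\nu-1}=1$, the mean length traveled inside the hole per hit is
\begin{equation*}
\int_{\sin\theta<m}2r\cos\theta'\;2\sin\theta\cos\theta\,d\theta=\frac{4r}{3}m^2 .
\end{equation*}
The velocity there is $v/m$, so the mean duration of a step is
\begin{equation}\label{eq:time}
\bar t=\frac{\alpha\ell}{v(1-\phi)} .
\end{equation}
This is a form of the mean path length invariance of Ref.~\cite{Blanco}.

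\subsection{Crossing statistics}

When holes touch, one step can contain many passages, and we need the second moment of their number. Let $\lambda\le C/r$ be the rate of passages, and let $P^0$ be the Palm law, that is, the law seen from a typical passage. Under $P^0$ the entry point is uniform on the sphere, independently of the medium and of $(\nu,\theta')$.

The joint density of $(\nu,\theta')$ is at most $CT^2(1-T)^{\nu-1}\le C/\nu^2$. The exit point lies at arc $\nu(\pi-2\theta')$ from the entry point. For each $\nu$ this map, taken modulo $2\pi$, has at most $\nu$ branches of slope $2\nu$. Summing over $\nu$, the angular distance between entry and exit has a bounded density. The exit thus falls in a given cap with probability at most $C$ times its angular radius. By (c),
\begin{equation}\label{eq:caps}
P^0\big(\text{entry}\in A_i(t)\big)=P^0\big(\text{exit}\in A_i(t)\big)\le C\,t/r,\qquad
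P^0\big(\text{both}\in A_i(t)\big)\le C\,(t/r)^{3/2}.
\end{equation}
For $t>r$ these bounds are trivial.

Let $s_1,s_2,\dots$ be the matrix lengths between successive passages. They form a stationary sequence under $P^0$. A ray leaving a hole must hit another hole before its next passage, and the same holds backwards in time. Hence Eq.~\ref{eq:caps} gives $P^0(s_1+s_2<t)\le C(t/r)^{3/2}$.

Put $t_n=s_1+\dots+s_n$ with $n\ge2$. If $t_n<t$, at least half of the $\lfloor n/2\rfloor$ sums $s_1+s_2,\ s_3+s_4,\dots$ are below $6t/n$. Markov's inequality gives $P^0(t_n<t)\le C(t/nr)^{3/2}$, and so
\begin{equation*}
E^0[e^{-t_n/\ell}]\le C(\ell/nr)^{3/2}.
\end{equation*}
Now mark a class of passages of Palm probability $\Pi$, and let $N_*$ count the marked passages in one step. Counting pairs by their first member,
\begin{equation}\label{eq:N2}
E[N_*^2]\le\lambda\ell\Big(\Pi+2E^0\Big[1_{\rm marked}\sum_{n\ge1}e^{-t_n/\ell}\Big]\Big)\le\lambda\ell\big[3\Pi+C(\ell/r)^{3/2}\big].
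\end{equation}
Taking $\Pi=1$ shows that the total number $N$ of passages is square integrable. So is the displacement, which stays below $\xi+2rN$ during the step.

\subsection{Variational formula}

We use the following theorem~\cite{KV,DFGW}. For a stationary, ergodic, reversible Markov chain, a sum of square-integrable increments that change sign under time reversal converges, after diffusive rescaling, to Brownian motion. The variance per step is the infimum of $E[(\text{increment}+\Delta f)^2]$ over square-integrable, or equivalently bounded, functions $f$ of the state.

We apply it to the medium seen from successive scattering points. This chain is stationary and reversible by the properties of the flight. It is ergodic because the medium is ergodic and $M$ is connected. (If the medium has periods, independent labels on the holes make the displacement a function of two successive states. Averaging $f$ over the labels leaves the infimum unchanged.)

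By the ergodic theorem, $n$ steps last $n\bar t+o(n)$. The largest excursion within one of these steps is $o(\sqrt n)$, by square integrability. Hence $D=\inf_uE[(\Delta u)^2]/2\bar t$, which with Eq.~\ref{eq:time} is Eq.~\ref{eq:var}.

\subsection{Spectral representation}

The argument follows the method used for composites and for advection~\cite{Golden,Avellaneda}, with the mean free path in the role of the contrast. Set $r=1$. Shifts along the flight form a unitary group $e^{isK}$ on its square-integrable functionals. The increments $Z_s=u(Y_s)-u(Y_0)$ satisfy $Z_{s+t}=Z_s+e^{isK}Z_t$, and therefore
\begin{equation*}
(e^{isK}-1)Z_t=(e^{itK}-1)Z_s .
\end{equation*}
Integrating against $e^{-t}dt$ gives
\begin{equation*}
Z_s=(1-iK)\frac{e^{isK}-1}{iK}\,y,\qquad y=\int_0^\infty e^{-t}Z_t\,dt .
\end{equation*}
On the kernel of $K$, $Z_s$ is linear in $s$ and the formula holds with the quotient read as $s$. Averaging over $\xi$, we find
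\begin{equation*}
Q(u)=3(1-\phi)\Big(y,\frac{1+K^2}{1+\ell^2K^2}\,y\Big)=3(1-\phi)\big(y,[1-A+\ell^2A]^{-1}y\big),\qquad A=\frac{K^2}{1+K^2}.
\end{equation*}

As $f$ varies, $y$ runs over an affine space $y_0+V$ that does not depend on $\ell$. Let $P$ project on $V^\perp$. For a bounded positive operator $H$ with bounded inverse, the minimum of $(y,H^{-1}y)$ at fixed $Py=p$ is $(p,(PHP)^{-1}p)$, with the inverse taken on $V^\perp$. Therefore
\begin{equation*}
G=3(1-\phi)\big(Py_0,[1-PAP+\ell^2PAP]^{-1}Py_0\big).
\end{equation*}
Since $0\le PAP\le1$, the spectral theorem gives Eq.~\ref{eq:stieltjes}.

For $m=1$ the direction $\omega$ is conserved, and the flight is stationary for each $\omega$. Then $E[\Delta u\,|\,\omega,\xi]=(e\cdot\omega)\xi/(1-\phi)$. Jensen's inequality gives $Q(u)\ge1/(1-\phi)$, that is, $D\ge D_h$. This completes (i).

Equation~\ref{eq:slope} follows once (ii) is known. If $\sigma<\infty$, the measure $d\mu'=d\mu/(1-\zeta)$ has mass $\sigma$. With $\varphi=(1-\zeta)/(1-\zeta+\zeta\ell^2)$ we have $G=\int\varphi\,d\mu'$ and
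\begin{equation*}
0\le-\ell\,\partial_\ell G=2\int\varphi(1-\varphi)\,d\mu'\le2(G-G^2/\sigma),
\end{equation*}
by the Cauchy--Schwarz inequality. If $\sigma=\infty$, the bound $0\le-\ell\,\partial_\ell G\le2G$ is immediate from Eq.~\ref{eq:stieltjes}.

\section{II. Upper bounds}

\subsection{Perfectly conducting holes}

Let $u$ be admissible in Eq.~\ref{eq:sigma}, with finite energy. It is constant on each hole and absolutely continuous on almost every line. Hence $\Delta u=\int_0^\xi\psi_s\,ds$, where $\psi_s=\omega_s\cdot\nabla u(Y_s)$ is stationary and $3(1-\phi)E[\psi_0^2]=\langle|\nabla u|^2\rangle$. The spectral theorem gives
\begin{equation*}
E[(\Delta u)^2]=2\ell^2\big(\psi_0,(1+\ell^2K^2)^{-1}\psi_0\big),\qquad E[\psi_\xi\psi_0]=\big(\psi_0,(1+\ell^2K^2)^{-1}\psi_0\big).
\end{equation*}
We obtain the identity
\begin{equation}\label{eq:identity}
Q(u)=\langle|\nabla u|^2\rangle-\tfrac32(1-\phi)E[(\psi_\xi-\psi_0)^2].
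\end{equation}

To conclude that $G\le Q(u)$, we must approximate $\chi=u-e\cdot x$ by bounded stationary fields. We use a truncation of a kind that is standard in degenerate homogenization. Since $\nabla\chi$ is stationary with mean zero, the mean square deviation of $\chi$ from its average $\bar\chi$ over a cube of side $L$ is $o(L^2)$~\cite{JKO}. Tile space with such cubes, using a uniformly random offset. In each cube, let $f$ be $\chi-\bar\chi$ clipped at $\pm\delta L$ and multiplied by $\min\{1,{\rm dist}(x,\text{faces})/\delta L\}$.

Whether or not a step $\Delta X$ changes cube, $|\Delta f|\le|\Delta\chi|+|\Delta X|$, and this bound is square integrable. Moreover, $\Delta f=\Delta\chi$ outside an event of probability $O(\delta)+o(1)$ as $L\to\infty$. Dominated convergence gives $E[(\Delta f-\Delta\chi)^2]\to0$ when $L\to\infty$ and then $\delta\to0$. Averaging $f$ over the offset does not increase this error. Hence $G\le Q(u)$, and Eq.~\ref{eq:identity} yields $G\le\sigma$.

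\subsection{Narrow gaps}

Let $r_0=r/20$ and $\ell\le r_0$, and call two holes neighbors if $h_{ij}<r_0$. Take $U_i=e\cdot x_i+f_i$ as in Eq.~\ref{eq:kappa}. In this subsection, constants may depend on $\sup|f_i|/r$. With $d_{ij}=d_i+d_j$, define on $M$
\begin{equation*}
\tau_{ij}=\frac12+\frac{d_j-d_i}{2\max(d_{ij},\ell)},\qquad
\Theta_i=\Big(1-\frac{d_i}{r_0}\Big)_+\prod_{j\text{ neighbor of }i}\tau_{ij},\qquad
u=e\cdot x+\sum_i\Theta_i\,(U_i-e\cdot x).
\end{equation*}
Then $|u-e\cdot x|\le Cr$, and $u=U_i$ on $\partial B_i\setminus A_i(\ell)$. Also $\tau_{ij}+\tau_{ji}=1$ and $|\nabla\tau_{ij}|\le1/\max(d_{ij},\ell)$.

Outside the lenses $\{d_i,d_j<r_0\}$ of neighboring pairs, $|\nabla u|\le C$. Inside a lens, fact (a) shows that the remaining factors of $\Theta_i$ and $\Theta_j$ equal $1+O(d_{ij}/r)$ and have gradients $O(1/r)$. Thus $\nabla u=(U_i-U_j)\nabla\tau_{ij}+O(1)$ there. By Eq.~\ref{eq:dV}, the part of the lens with $d_{ij}\in[t,t+dt]$ has volume at most $\pi r(1+t/2r)^2\,t\,dt$, for $h_{ij}\le t\le2r_0$. Integration gives
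\begin{equation*}
\int_{\rm lens}|\nabla u|^2\le\pi r(U_i-U_j)^2\ln\frac{r}{h_{ij}+\ell}+Cr^3 .
\end{equation*}

Along a step, $\Delta u=\int_0^\xi\psi_s\,ds+I$, where $I$ is the sum of the jumps of $u$ at passages. A jump is at most $Cr$, and it vanishes unless the entry or the exit lies in $A_i(\ell)$. Mark those passages. Then $\Pi\le C\ell/r$ by Eq.~\ref{eq:caps}, and Eq.~\ref{eq:N2} gives $E[I^2]\le Cr^2E[N_*^2]\le C\ell^2$.

Since $|\psi_s|\le Cr/\ell$, the cross term is at most
\begin{equation*}
C\frac{r^2}{\ell}E[\xi N_*]=C\frac{r^2}{\ell}\lambda\Pi E[\xi^2]\le C\ell^2 .
\end{equation*}
Finally, $E[(\int_0^\xi\psi_s\,ds)^2]\le2\ell^2E[\psi_0^2]$ by the Cauchy--Schwarz inequality. Altogether,
\begin{equation}\label{eq:upper}
G\le\pi r\Big\langle\sum_{h_{ij}<r_0}(U_i-U_j)^2\ln\frac{r}{h_{ij}+\ell}\Big\rangle+C .
\end{equation}

Divide by $\ln(r/\ell)$ and let $\ell\to0$. By dominated convergence only the contacts survive, and optimizing over $f_i$ gives $\limsup G/\ln(r/\ell)\le\kappa$. In a periodic arrangement the infimum in Eq.~\ref{eq:kappa} is attained and the nonzero gaps are bounded below, so $G\le\kappa\ln(r/\ell)+O(1)$. With $f_i=0$, Eq.~\ref{eq:upper} stays bounded under the logarithmic condition stated in the main text.

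The choice $f_i=0$ also gives Eq.~\ref{eq:max}. There are $3\phi z/8\pi r^3$ contacts per unit volume, and $(U_i-U_j)^2$ averages to $4r^2/3$ over directions. This choice is optimal when the contact vectors of each hole sum to zero, because the term linear in $f_i$ then vanishes. Cubic symmetry makes $\kappa$ independent of $e$, which gives Table~\ref{tab}.

\section{III. Lower bounds}

We now take $\ell\le cr$ and any $u=e\cdot x+f$ with $f$ bounded and stationary. The plan is to extend $u$ into the holes, smooth it, and bound an ordinary Dirichlet energy by $Q(u)$. Extension estimates for nonlocal energies are known in other settings~\cite{Braides}, as is the relation between nonlocal gradients and gradients of convolutions~\cite{Bellido}. Here we need an estimate that is uniform down to contact and loses nothing in the bulk.

Let $\Lambda_i=\{x\in M:d_i<3\ell\}$, and let $U_i$ be the mean of $u$ over $\Lambda_i$. Define $u^*=u$ in $M$ and $u^*=U_i$ in $B_i$. The step density of the uniform medium is $k(y)=e^{-|y|/\ell}/(4\pi\ell|y|^2)$. We keep two kinds of steps in $Q(u)$. Those that meet no wall contribute $\langle q\rangle$, where $q=0$ in the holes and
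\begin{equation*}
q(x)=\frac{3}{2\ell^2}\int_{[x,x+y]\subset M}k(y)\,[u(x+y)-u(x)]^2dy .
\end{equation*}
Those that cross one chord of $B_i$ and meet no other wall have a transition density $p_i$, and contribute at least
\begin{equation*}
Q_\times=\Big\langle\sum_iQ_i\Big\rangle,\qquad Q_i=\frac{3}{2\ell^2}\iint_{\Lambda_i\times\Lambda_i}p_i(x,x')\,[u(x)-u(x')]^2dx\,dx' .
\end{equation*}
Thus $Q(u)\ge\langle q\rangle+Q_\times$.

\subsection{Equilibration around a hole}

Let $x,x'\in\Lambda_i$ lie at radii $R_1,R_2$ from $x_i$ and subtend an angle $\gamma$ there. A ray with impact parameter $\beta\le0.9mr$ that crosses one chord joins them if
\begin{equation*}
\gamma=2\arccos\frac{\beta}{mr}+\sum_{n=1,2}\Big(\arccos\frac{\beta}{R_n}-\arccos\frac\beta r\Big).
\end{equation*}
The sum vanishes at $\beta=0$, and its derivative is $O(\ell/r^2)$. Hence $\gamma$ decreases from $\pi$ to below $\pi/3$, with $c/r\le|\partial_\beta\gamma|\le C/r$ and $\sin\gamma\le C\beta/r$.

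The two legs of this ray in $M$ have total length $s\le C\ell$, and they meet no other hole. Indeed, if $B_j$ is within $C\ell$ of $x$, the directions from $x$ to $x_i$ and to $x_j$ are opposite up to $O(\sqrt{\ell/r})$. The leg makes an angle of at most $\arcsin0.9$ with the first, so it moves away from $B_j$. The same holds at $x'$.

Changing variables from direction and path length to the end point gives, with $\sin\theta_n=\beta/R_n$,
\begin{equation*}
p_i(x,x')\ge\frac{T^2e^{-s/\ell}\,\beta}{4\pi\ell R_1^2R_2^2\cos\theta_1\cos\theta_2\,|\partial_\beta\gamma|\sin\gamma}\ge\frac{c}{\ell r^2}\qquad(\gamma\ge\pi/3).
\end{equation*}

A cone $\gamma<\pi/3$ covers one quarter of the shell $0<d_i<3\ell$, and other holes remove only a fraction $O(\ell/r)$ of the shell. For any $x,x'\in\Lambda_i$, at least one third of the points $x''\in\Lambda_i$ are thus at angle $\ge\pi/3$ from both. We average
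\begin{equation*}
[u(x)-u(x')]^2\le2[u(x)-u(x'')]^2+2[u(x')-u(x'')]^2
\end{equation*}
over these points and integrate over $x$ and $x'$. Since $|\Lambda_i|\ge cr^2\ell$, the result is
\begin{equation}\label{eq:poincare}
\int_{\Lambda_i}(u-U_i)^2\le C\ell^2Q_i .
\end{equation}
If $h_{ij}<\ell$, Eq.~\ref{eq:dV} and fact (a) give $|\Lambda_i\cap\Lambda_j|\ge cr\ell^2$. Therefore
\begin{equation}\label{eq:pair}
r\ell^2(U_i-U_j)^2\le C\int_{\Lambda_i\cap\Lambda_j}\big[(u-U_i)^2+(u-U_j)^2\big].
\end{equation}

\subsection{Energy of the extension}

Let $d(x)$ be the distance to the nearest wall, and set
\begin{equation*}
w=e^{-d/4\ell},\qquad b(x)=\frac{3}{2\ell^2}\int k(y)\,[u^*(x+y)-u^*(x)]^2dy .
\end{equation*}
We claim that
\begin{equation}\label{eq:extension}
\langle wb\rangle\le C\big(\langle wq\rangle+Q_\times\big).
\end{equation}

Put $W(y)=\langle w(x)[u^*(x+y)-u^*(x)]^2\rangle$, and let $\bar W$ be its average over $|y|<\ell$. Because $w(x)\le e^{|y|/4\ell}w(x+y)$, stationarity gives
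\begin{equation*}
\sqrt{W(y+y')}\le\sqrt{W(y)}+e^{|y|/8\ell}\sqrt{W(y')}.
\end{equation*}
For $|y|\le\ell$, write $y=y'+(y-y')$ and average over $|y'-y/2|<\ell/2$ to get $W(y)\le C\bar W$. Cutting a longer vector into equal pieces gives $W(y)\le C(1+|y|/\ell)^2e^{|y|/4\ell}\bar W$. Integration against $k$ yields $\langle wb\rangle\le C\bar W/\ell^2$.

It remains to bound $\bar W$. Segments $[x,x+y]$ contained in $M$ contribute at most $C\ell^2\langle wq\rangle$, since $k(y)\ge c/\ell^3$ for $|y|<\ell$. For any other segment, let $B_i$ and $B_j$ be the first and last holes it meets. Then $x\in B_i\cup\Lambda_i$ and $x+y\in B_j\cup\Lambda_j$, and
\begin{equation*}
[u^*(x+y)-u^*(x)]^2\le3[u^*(x)-U_i]^2+3(U_i-U_j)^2+3[u^*(x+y)-U_j]^2 .
\end{equation*}
The outer terms vanish inside the holes and are controlled by Eq.~\ref{eq:poincare}. The middle term requires $i\ne j$. In that case $h_{ij}<\ell$, and $x$ is within $\ell$ of both holes, which confines it to a volume $Cr\ell^2$. This term is controlled by Eq.~\ref{eq:pair}. No point lies in more than two of the layers $\Lambda_i$, so these segments contribute at most $C\ell^2Q_\times$. This proves Eq.~\ref{eq:extension}.

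\subsection{Comparison with an ordinary conductor}

The fraction of the second moment of $k$ carried by $|y|>t\ell$ is $\varepsilon(t)=e^{-t}(1+t+t^2/2)$. Set $a=1-\varepsilon(r/4\ell)$, and define the radial kernel
\begin{equation*}
\eta(x)=\frac{3}{2a\ell^2}\int_{|x|}^{r/4}t\,k(t)\,dt\quad(|x|<r/4),\qquad\eta=0\ \text{ otherwise}.
\end{equation*}
It has unit integral. The function $\tilde u=\eta*u^*$ differs from $e\cdot x$ by a bounded stationary field, and it equals $U_i$ for $|x-x_i|<3r/4$. Its gradient is given by
\begin{equation*}
a\nabla\tilde u(x)=\frac{3}{2\ell^2}\int_{|y|<r/4}y\,k(y)\,[u^*(x+y)-u^*(x)]\,dy .
\end{equation*}

Split the integral at $|y|=d(x)$. The inner part vanishes in a hole, and in $M$ it involves only steps that meet no wall. We apply the Cauchy--Schwarz inequality to each part, using $(3/2\ell^2)\int(e'\cdot y)^2k\,dy=1$ for any unit vector $e'$. Since $\varepsilon(d/\ell)\le Cw^2$,
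\begin{equation*}
a|\nabla\tilde u|\le1_M\sqrt q+\sqrt{\varepsilon(d/\ell)\,b}\le1_M\sqrt q+C\sqrt w\sqrt{wb}.
\end{equation*}
By Eq.~\ref{eq:extension} we can choose $c_1>0$ with $c_1\langle wb\rangle\le(\langle wq\rangle+Q_\times)/2$. A second use of the Cauchy--Schwarz inequality gives
\begin{equation*}
a^2|\nabla\tilde u|^2\le\Big[\frac{1_M}{1-w/2}+\frac{C^2w}{c_1}\Big]\big[(1-w/2)q+c_1wb\big].
\end{equation*}
The last bracket has average at most $\langle q\rangle+Q_\times/2\le Q(u)$. Using $1/(1-w/2)\le1+w$, we reach
\begin{equation}\label{eq:compare}
Q(u)\ge a^2\Big\langle\frac{|\nabla\tilde u|^2}{\mathcal R}\Big\rangle,\qquad\mathcal R=1_M+Ce^{-d/4\ell}.
\end{equation}
The right-hand side is the energy of an ordinary conductor with local resistivity $\mathcal R$.

\subsection{The large-hole limit}

Let $J$ be a stationary, square-integrable, divergence-free field. Then $\langle J\cdot\nabla\tilde u\rangle=e\cdot\langle J\rangle$. The Cauchy--Schwarz inequality and Eq.~\ref{eq:compare} give
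\begin{equation}\label{eq:thomson}
a^2(e\cdot\langle J\rangle)^2\le G\,\big(\langle1_M|J|^2\rangle+C\langle w|J|^2\rangle\big).
\end{equation}
By (i), $G$ has a limit $G_\infty\le\sigma$ as $\ell\to0$. If it is infinite there is nothing more to prove. Otherwise, $a\to1$ and $w\to0$ almost everywhere, so
\begin{equation*}
(e\cdot\langle J\rangle)^2\le G_\infty\langle1_M|J|^2\rangle\quad\text{for all such }J .
\end{equation*}
The Riesz theorem provides a stationary field $F$, vanishing in the holes, with $\langle|F|^2\rangle\le G_\infty$ and $\langle F\cdot J\rangle=e\cdot\langle J\rangle$. Thus $F-e$ is orthogonal to all divergence-free fields, constants included. By the Weyl decomposition~\cite{JKO}, it is a gradient with mean zero. Hence $F$ is admissible in Eq.~\ref{eq:sigma}, and $\sigma\le G_\infty$. This proves (ii).

\subsection{Separated holes}

Suppose that $h_{ij}\ge h_0r$ with $0<h_0\le1$, and let constants depend on the arrangement. Then $\sigma<\infty$. The minimizer $u$ of Eq.~\ref{eq:sigma} is harmonic in $M$ and has zero net flux through each wall. Put $J=\nabla u$ in $M$. In each hole, let $J$ be the gradient of the harmonic function with the same normal derivative. This field is divergence free, and $e\cdot\langle J\rangle=\langle J\cdot\nabla u\rangle=\langle1_M|J|^2\rangle=\sigma$.

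Since $u$ is constant on the wall, elliptic regularity gives
\begin{equation*}
\sup_{d_i<h_0r/2}|J|^2\le Cr^{-3}\int_{0<d_i<h_0r}|\nabla u|^2 .
\end{equation*}
Away from these regions $w$ is exponentially small. Hence $\langle w|J|^2\rangle\le C\ell/r$, and Eq.~\ref{eq:thomson} gives $G\ge\sigma-C\ell/r$.

For the opposite bound we use Eq.~\ref{eq:identity}. At a passage from $x$ to $x'$, $\psi$ jumps by $\cos\theta\,[\partial_nu(x)+\partial_nu(x')]$. Single chords join all pairs of wall points. If the jump vanished almost surely, we would therefore have $\partial_nu=0$ on the walls. Unique continuation would make $u$ constant, contradicting $\langle\nabla u\rangle=e$.

Keeping only the steps whose sole wall event is one passage,
\begin{equation*}
E[(\psi_\xi-\psi_0)^2]\ge\lambda\ell\int_0^\infty\!\!\int_0^\infty e^{-t-t'}E^0\big[(\psi_{\ell t'}-\psi_{-\ell t})^2;\ \text{no other wall event}\big]\,dt\,dt' .
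\end{equation*}
By Fatou's lemma, the lower limit of the double integral as $\ell\to0$ is at least the mean squared jump, which is positive. Hence $G\le\sigma-c\ell/r$. This proves (iii).

\subsection{Touching holes}

For each contact, take the cylinder of radius $r/10$ around the line of centers, with end faces at axial distance $0.7r$ from each center. On these faces $\tilde u$ equals $U_i$ and $U_j$. Different cylinders are disjoint. Inside a hole this holds because contact directions are at least $60^\circ$ apart, and in $M$ it follows from (a).

A line parallel to the axis at distance $\rho$ crosses a gap of length
\begin{equation*}
2\big(r-\sqrt{r^2-\rho^2}\big)\le\rho^2/r+\rho^4/r^3 .
\end{equation*}
Along this line, $d$ is at least half the axial distance to the nearest wall. The integral of $\mathcal R$ along it is thus at most $\rho^2/r+\rho^4/r^3+C\ell$. The Cauchy--Schwarz inequality on each line gives
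\begin{equation*}
\int_{\rm cylinder}\frac{|\nabla\tilde u|^2}{\mathcal R}\ge(U_i-U_j)^2\int_0^{r/10}\frac{2\pi\rho\,d\rho}{\rho^2/r+\rho^4/r^3+C\ell}\ge\pi r(U_i-U_j)^2\Big[\ln\frac r\ell-C\Big].
\end{equation*}
The values $U_i$ are admissible in Eq.~\ref{eq:kappa}, so Eq.~\ref{eq:compare} yields $G\ge a^2\kappa[\ln(r/\ell)-C]$. Since $1-a$ is exponentially small in $r/\ell$ and $\kappa\le C$, every packing obeys
\begin{equation*}
G\ge\kappa\ln(r/\ell)-C .
\end{equation*}
Together with the consequences of Eq.~\ref{eq:upper}, this proves (iv).

\end{document}
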